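\documentclass{lmcs}

\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\pn}[1]{\textsc{#1}}
\newcommand{\atoms}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mov}{mov}

\begin{document}

\title[Karp's Problems over Definable Structures: A Simpler Proof]{Karp's Problems over First-Order Definable Structures: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Healy and Klin's decidability classification of Karp's NP-complete problems on structures definable over equality atoms. All the undecidable cases come from one direct reduction of the domino problem to three-dimensional matching.
\end{abstract}

\maketitle

\section{Introduction}

Let $\atoms$ be a countably infinite set of \emph{atoms}. A structure described by first-order formulas that test atoms for equality is called \emph{definable}. It may be infinite, but its description can be given to an algorithm. Healy and Klin~\cite{HK26a,HK26} found out which of Karp's problems~\cite{Karp72} can be decided for such inputs. Their central step is the undecidability of \pn{ExactCover} for families of finite sets. We will derive it from two small observations, shown in the following examples.

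\begin{exa}\label{ex:guess}
Take two copies $a_1,a_2$ of each atom $a$, and two copies $p_1,p_2$ of each pair $p\in\atoms^2$. We try to partition all these elements into sets of the forms
\[
	\{p_1,p_2\},\qquad \{a_1,p_1\},\qquad \{b_2,p_2\}, \qquad\text{where } p=(a,b).
\]
For each $p$, a partition must use either the first set or both of the others. The pairs treated in the second way form the graph of a permutation of $\atoms$, and any permutation can arise. So an exact cover can guess a function, with the sets $\{p_1,p_2\}$ absorbing the rejected candidates.
\end{exa}

\begin{exa}\label{ex:grid}
Suppose that each atom $a$ has been assigned one square $\left(\begin{smallmatrix}c&d\\a&b\end{smallmatrix}\right)$ of atoms, with $a$ at the bottom left. Suppose also that this square always shares its right column with the left column of the square assigned to $b$, and its top row with the bottom row of the square assigned to $c$. A step to the right followed by a step up then leads to the square assigned to $d$, and so do the same steps in the other order. Thus the two steps commute, and they trace out a grid.
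\end{exa}

Guessing the squares of Example~\ref{ex:grid} by the method of Example~\ref{ex:guess} is enough to encode a tiling problem, and it can be done with triples. This is the core of our proof of the following classification. The problems are defined in the sections that treat them.

\begin{thm}[Healy and Klin~\cite{HK26}]\label{thm:main}
On definable instances:
\begin{enumerate}
\item \pn{3DMatching}, \pn{ExactCover}, \pn{HittingSet}, \pn{CNFSat}, \pn{0-1-ILP}, \pn{DirectedHamiltonicity} and \pn{UndirectedHamiltonicity} are undecidable. For \pn{ExactCover} this holds even for families of finite sets.
\item \pn{3-Sat}, \pn{Colorability}, \pn{CliqueCover}, \pn{VertexCover}, \pn{FeedbackVertexSet}, \pn{FeedbackArcSet}, \pn{Clique}, \pn{SetPacking}, \pn{SetCovering}, \pn{SteinerTree} and \pn{MaxCut} are decidable.
\end{enumerate}
\end{thm}

The other three of Karp's problems are numerical, and have no definable version in~\cite{HK26}.

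Infinite versions of NP-complete problems had earlier been studied for recursive structures~\cite{HH96} and for automatic ones~\cite{KL10}. For definable structures, constraint satisfaction with a finite template was shown decidable in~\cite{KKOT15}, while the general homomorphism problem~\cite{KLOT16} and integer linear programming with finitely supported solutions~\cite{GHL25} were shown undecidable.

The closest work is of course~\cite{HK26}. There, a Wang tile over $k$ colors is encoded as a set of $2k+16$ elements. Vertex elements, arrows, numerical tags and complementary sets of colors force these sets to fit together along their edges. The resulting instance of \pn{ExactCover} is padded and turned into a covering problem for tuples, and one more gadget leads to \pn{3DMatching}. The same paper records a second route, credited to Boja\'nczyk, which goes from the $\forall\exists$ fragment of first-order logic to \pn{CNFSat}, and is continued there to \pn{HittingSet} and \pn{ExactCover}. As its authors explain, that route produces infinite sets, so it does not support their reductions to matching and Hamiltonicity.

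Our proof differs as follows.
\begin{itemize}
\item We reduce tiling straight to \pn{3DMatching}, with four rules. We keep from~\cite{HK26} the ideas of naming the corners of a tile by atoms, of absorbing unused elements, and of obtaining commutation from uniqueness at a corner. The change is that we absorb unused \emph{tiles} instead of unused edges. A triple can then mention two adjacent tiles, and their compatibility is just a side condition in its definition. Edges, orientations and colors need no encoding, and the tuple problem and the matching gadget disappear.
\item \pn{ExactCover} and three more problems are then restatements of the same instance. Hamiltonicity needs a gadget with six vertices, in place of one that grows with the number of colors.
\item For six decidable problems, \cite{HK26} uses compact spaces of structures and Pestov's theorem on extreme amenability~\cite{Pes98}. We treat three of them with Ramsey's theorem, by a standard method, and the other three by renaming atoms. For the remaining five we prove essentially the criteria of~\cite{HK26}, with a shorter argument for \pn{Clique}.
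\end{itemize}
We use no result of~\cite{HK26}. Besides the basic facts in Section~\ref{sec:prelims}, we rely on Berger's theorem, K\H{o}nig's lemma and Ramsey's theorem. The complexity bounds in~\cite[Sec.~7]{HK26} are a separate matter, which we do not revisit.

\section{Preliminaries: definable structures}\label{sec:prelims}

We work with the usual sets with atoms~\cite{Boj,Pitts}. An \emph{expression} is an atom variable, or a finite union of terms
\[
	\{e\mid x_1,\ldots,x_k\in\atoms,\ \varphi\},
\]
with $e$ an expression and $\varphi$ a first-order formula in the language of equality. Assigning atoms to the free variables of an expression gives a \emph{definable} object, and the expression with this assignment is its representation. Tuples, disjoint unions and finite sets of labels are coded in the standard way. Definable sets are countable, and their elements are definable. Undirected graphs have no loops or multiple edges, and cycles are finite.

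A permutation $\pi$ of $\atoms$ acts on definable objects by renaming atoms, written $x\mapsto\pi x$. For a finite $S\subseteq\atoms$, an \emph{$S$-automorphism} is a permutation that fixes each atom in $S$. We write $x\sim_S y$ if one of them maps $x$ to $y$, and call the classes of $\sim_S$ \emph{$S$-orbits}. The set $S$ \emph{supports} $x$ if all $S$-automorphisms fix $x$. The following facts are standard; see~\cite{Boj}, and~\cite[Chap.~2]{Pitts} for supports.
\begin{itemize}
\item Definable sets are effectively closed under Boolean operations, products, quotients by definable equivalences, and set-builder notation in which variables range over definable sets and conditions are first-order in $=$ and $\in$. Equality and membership are decidable.
\item A definable $x$ has a computable least support $\supp(x)$. We have $\supp(\pi x)=\pi\supp(x)$, and $\pi x$ is determined by the restriction of $\pi$ to $\supp(x)$.
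\item If $S$ supports a definable set $X$, then $X$ consists of finitely many $S$-orbits, and representatives of them can be computed. The relation $\sim_S$ is decidable.
\end{itemize}

We note three consequences, for $X$ supported by $S$. First, the supports of elements of $X$ have a computable bound on their size. Second, the $S$-orbit of $x$ is a singleton if $\supp(x)\subseteq S$, and is infinite otherwise. Hence
\[
	X_S=\{x\in X\mid \supp(x)\subseteq S\}
\]
is a finite set that we can list, and $X$ is finite exactly when $X=X_S$. Third, we can compute the transitive closure of a definable relation $R\subseteq X^2$ supported by $S$. Indeed, the relations $R_1=R$ and $R_{i+1}=R_i\cup(R_i\circ R)$ form an increasing sequence of unions of $S$-orbits of $X^2$, so two consecutive ones are eventually equal.

\section{Undecidable problems}\label{sec:undecidable}

This section proves the first part of Theorem~\ref{thm:main}.

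\subsection{3D matching}

\begin{prob}[\pn{3DMatching}]
\begin{description}
\item[Input] A definable relation $R\subseteq A\times B\times C$ on definable sets
\item[Question] Does $R$ contain a \emph{matching}, that is, a subset in which each element of $A$, $B$, $C$ occurs exactly once in the first, second, third position respectively?
\end{description}
\end{prob}

A \emph{domino system} is a finite nonempty set $T$ of tiles with two relations $H,V\subseteq T^2$. A \emph{tiling} is a map $\tau:\Z^2\to T$ such that
\[
	(\tau(i,j),\tau(i+1,j))\in H \qquad\text{and}\qquad (\tau(i,j),\tau(i,j+1))\in V
\]
for all $i,j$. Berger's theorem~\cite{Ber66} says that the existence of a tiling is undecidable. (For Wang tiles, $H$ and $V$ express that touching sides have equal colors.) A tiling of the quadrant $\N^2$ contains tilings of arbitrarily large squares, so by K\H{o}nig's lemma it yields a tiling of $\Z^2$.

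\begin{thm}\label{thm:matching}
\pn{3DMatching} is undecidable, even when $A=B=C$.
\end{thm}
\begin{proof}
Fix a domino system $(T,H,V)$. A \emph{square} is an element $q=(t,a,b,c,d)$ of $Q=T\times\atoms^4$. We picture it as the tile $t$ with corners $\left(\begin{smallmatrix}c&d\\a&b\end{smallmatrix}\right)$, and we call $a$ its \emph{anchor}. A square $(t',a',b',c',d')$ is
\begin{itemize}
\item an \emph{east neighbour} of $q$ if $(t,t')\in H$ and $(a',c')=(b,d)$,
\item a \emph{north neighbour} of $q$ if $(t,t')\in V$ and $(a',b')=(c,d)$.
\end{itemize}
Let $\bar Q=\{\bar q\mid q\in Q\}$ be a second copy of $Q$, and put $A=B=C=\atoms\uplus Q\uplus\bar Q$. For each square $q$, with anchor $a$, the relation $R$ contains the triples
\[
\begin{array}{rll}
	\text{(i)} & (q,q,q)\ \text{ and }\ (\bar q,\bar q,\bar q), & \\[2pt]
	\text{(ii)} & (q,\bar q,a), & \\[2pt]
	\text{(iii)} & (a,q,r) & \text{for each east neighbour $r$ of $q$,}\\[2pt]
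	\text{(iv)} & (\bar q,a,\bar r) & \text{for each north neighbour $r$ of $q$.}
\end{array}
\]
This instance is definable and computable from $(T,H,V)$. We show that it has a matching exactly when there is a tiling.

\smallskip
\emph{From a matching to a tiling.} Given a matching $M$, call a square \emph{chosen} if its triple~(ii) is in $M$. Only rule~(ii) puts an atom in the third position, so
\begin{equation}\label{eq:unique}
	\text{each atom is the anchor of exactly one chosen square.}
\end{equation}
Let $q=(t,a,b,c,d)$ be chosen. Then neither $(q,q,q)$ nor $(\bar q,\bar q,\bar q)$ is in $M$.
\begin{itemize}
\item The triple of $M$ with $q$ in the second position must be $(a,q,r)$, for an east neighbour $r$ of $q$. This excludes $(r,r,r)$, so the triple with $r$ in the first position comes from rule~(ii). Thus $q$ has a chosen east neighbour $e(q)=r$.
\item The triple of $M$ with $\bar q$ in the first position must be $(\bar q,a,\bar r)$, for a north neighbour $r$ of $q$. This excludes $(\bar r,\bar r,\bar r)$, so the triple with $\bar r$ in the second position comes from rule~(ii). Thus $q$ has a chosen north neighbour $n(q)=r$.
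\end{itemize}
The atom $d$ is the top left corner of $e(q)$ and the bottom right corner of $n(q)$. Therefore $n(e(q))$ and $e(n(q))$ both have anchor $d$, and by~\eqref{eq:unique} they are equal. So $e$ and $n$ commute. For any chosen $q_0$, placing the tile of $e^in^j(q_0)$ at $(i,j)$ gives a tiling of $\N^2$, and hence there is a tiling of $\Z^2$.

\smallskip
\emph{From a tiling to a matching.} Given a tiling $\tau$, identify $\atoms$ with $\Z^2$ by any bijection, and let
\[
	q_z=\bigl(\tau(z),\ z,\ z+(1,0),\ z+(0,1),\ z+(1,1)\bigr)\qquad\text{for }z\in\Z^2.
\]
The triples
\[
	(q_z,\ \bar q_z,\ z),\qquad (z,\ q_z,\ q_{z+(1,0)}),\qquad (\bar q_z,\ z,\ \bar q_{z+(0,1)})
\]
belong to $R$. As $z$ ranges over $\Z^2$, they put each atom, each $q_z$ and each $\bar q_z$ exactly once in each position. Adding the triples~(i) of all other squares gives a matching.
\end{proof}

For the rest of this section, $(A,B,C,R)$ is the instance just constructed, with $A$, $B$, $C$ replaced by pairwise disjoint copies. Note that $R$ is infinite. Put $X=A\cup B\cup C$, and for $x\in X$ let $R_x$ be the set of triples of $R$ in which $x$ occurs. All the instances built below are definable and computable from $(A,B,C,R)$, by the closure properties in Section~\ref{sec:prelims}.

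\subsection{Exact cover}

\begin{prob}[\pn{ExactCover}]
\begin{description}
\item[Input] A definable family $\mathcal S$ of subsets of a definable set $X$
\item[Question] Does some subfamily of $\mathcal S$ contain each point of $X$ exactly once?
\end{description}
\end{prob}

\begin{cor}\label{cor:cover}
\pn{ExactCover} is undecidable, even for families of three-element sets.
\end{cor}
\begin{proof}
The exact covers of $X$ by the family $\{\{a,b,c\}\mid(a,b,c)\in R\}$ correspond to the matchings in $R$.
\end{proof}

\subsection{Hitting set, satisfiability and 0-1 integer programming}

In the next three problems the input may contain infinite sets, infinite clauses and infinite sums, respectively.

\begin{prob}[\pn{HittingSet}]
\begin{description}
\item[Input] A definable family $\mathcal F$ of subsets of a definable set $P$
\item[Question] Does some subset of $P$ meet each member of $\mathcal F$ in exactly one point?
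\end{description}
\end{prob}

\begin{prob}[\pn{CNFSat}]
\begin{description}
\item[Input] A definable set of clauses, each a set of literals over a definable set of variables
\item[Question] Does some valuation make a literal true in each clause?
\end{description}
\end{prob}

\begin{prob}[\pn{0-1-ILP}]
\begin{description}
\item[Input] A definable set of linear equations with integer coefficients
\item[Question] Is there a $\{0,1\}$-valuation under which each equation has finitely many nonzero terms and holds?
\end{description}
\end{prob}

\begin{cor}\label{cor:three}
None of \pn{HittingSet}, \pn{CNFSat} and \pn{0-1-ILP} is decidable.
\end{cor}
\begin{proof}
A matching is a subset of $R$ that meets each $R_x$ exactly once. As in~\cite[Sec.~3.2]{HK26}, this can be said in all three languages. For \pn{HittingSet}, take $P=R$ and $\mathcal F=\{R_x\mid x\in X\}$. For the other two, regard the triples as variables. For each $x\in X$, take either the clause $\bigvee_{s\in R_x}s$ with the clauses $\neg s\lor\neg s'$ for distinct $s,s'\in R_x$, or the equation $\sum_{s\in R_x}s=1$.
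\end{proof}

\subsection{Hamiltonicity}

\begin{prob}[\pn{(Un)DirectedHamiltonicity}]
\begin{description}
\item[Input] A definable graph, directed or undirected respectively
\item[Question] Can its vertices be listed without repetition as $(v_i)_{i\in\Z}$, with an edge from $v_i$ to $v_{i+1}$ for each $i$?
\end{description}
\end{prob}

We use the gadget of~\cite[Sec.~3.3]{HK26} in its smallest form, which tests a single element. It suffices for a triple, because its two ends can test the other two elements.

\begin{thm}\label{thm:hamilton}
Both versions of Hamiltonicity are undecidable.
\end{thm}
\begin{proof}
We first build a directed graph. Its vertices are the elements of $X$, and six new vertices $s_1,\ldots,s_6$ for each $s=(a,b,c)\in R$. Include the edges of the paths
\begin{align*}
	L_s:&\quad a\to s_1\to s_2\to s_3\to b\to s_4\to s_5\to s_6\to c,\\
	K_s:&\quad s_6\to s_5\to s_4\to s_3\to s_2\to s_1.
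\end{align*}
Call the elements of $A$ and the vertices $s_6$ \emph{entries}, and the elements of $C$ and the vertices $s_1$ \emph{exits}. Add an edge from every exit to every entry.

If $M$ is a matching, then the paths $L_s$ for $s\in M$ and $K_s$ for $s\notin M$ partition the vertices. Each runs from an entry to an exit. Index them by $\Z$ and concatenate them to get a Hamiltonian path.

Conversely, take a Hamiltonian path and a triple $s=(a,b,c)\in R$. Since $s_2$ is adjacent only to $s_1$ and $s_3$, the block $s_1,s_2,s_3$ is visited consecutively, in ascending or descending order. The same goes for $s_4,s_5,s_6$. The only edges into $s_3$ come from $s_2$ and $s_4$, and the only edges out of $s_4$ go to $s_3$ and $s_5$. So if either block is descending, the path uses $s_4\to s_3$, the other block is descending too, and the path contains $K_s$. If both are ascending, the only remaining options for entering $s_1,s_4$ and leaving $s_3,s_6$ are those of $L_s$, and the path contains $L_s$.

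Let $M$ consist of those $s$ for which the path contains $L_s$. Each $a\in A$ has exactly one successor on the path. It is a vertex $s_1$ with $s\in R_a$, and this rules out $K_s$. Hence $a$ occurs in exactly one triple of $M$. The same argument, applied to the predecessors of $b\in B$ and $c\in C$, shows that $M$ is a matching.

For undirected graphs we apply Karp's reduction~\cite{Karp72}. Replace each vertex $v$ by a path $v^-,v^0,v^+$, and each edge $u\to v$ by $\{u^+,v^-\}$. Since $v^0$ has degree two, a Hamiltonian path visits these three vertices consecutively. All other edges join a plus to a minus, so all such blocks are traversed in the same direction. Up to reversal, the Hamiltonian paths of the two graphs therefore correspond.
\end{proof}

\begin{rem}
For paths indexed by $\N$, add to the directed graph a vertex $o$ with an edge to every entry. A Hamiltonian path must start at $o$, or at $o^-$ in the undirected graph. All other vertices have a predecessor and a successor, so the same proof applies.
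\end{rem}

\section{Decidability from Ramsey's theorem}\label{sec:ramsey}

We turn to the second part of Theorem~\ref{thm:main}. From now on, $S$ is a finite set of atoms that supports every component of the input.

Ramsey's theorem~\cite{Ram30} says that if the $k$-element subsets of an infinite set are colored with finitely many colors, then all $k$-element subsets of some infinite subset have the same color. We use it to replace an instance by a finite quotient. This method goes back to Ramsey's paper, and is a basic case of the canonical functions of~\cite{BPT13}. It takes the place of the topological argument in~\cite{KKOT15,HK26}.

\subsection{Finite quotients}

Identify $\atoms\setminus S$ with $\{1,2,\ldots\}$, and write $\mov(x)=\supp(x)\setminus S$. Let $\hat x$ be the image of $x$ under any $S$-automorphism that maps $\mov(x)$ increasingly onto an initial segment. Then $\widehat{\pi x}=\hat x$ for each $S$-automorphism $\pi$ that is increasing on $\mov(x)$.

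Let $X$ be a definable set supported by $S$, and let $d$ bound $|\mov(x)|$ for $x\in X$. The set $\hat X=\{\hat x\mid x\in X\}$ is contained in $X_{S\cup\{1,\ldots,d\}}$, so it is finite.

\begin{lem}\label{lem:ramsey}
Let $f$ map $X$ to a finite set $K$. There is a map $g:\hat X\to K$ such that, for each finite $Z\subseteq X$, some $S$-automorphism $\pi$ satisfies $f(\pi z)=g(\hat z)$ for all $z\in Z$.
\end{lem}
\begin{proof}
For $y\in\hat X$ and a set $D$ of $|\mov(y)|$ positive integers, exactly one $x\in X$ has $\hat x=y$ and $\mov(x)=D$. Color $D$ with $f(x)$. This defines one coloring for each $y$. Applying Ramsey's theorem to them in turn, we get an infinite set $I$ on whose subsets each coloring is constant. Let $g(y)$ be the constant value for $y$. Given $Z$, take $\pi$ that maps $\bigcup_{z\in Z}\mov(z)$ increasingly into $I$.
\end{proof}

\subsection{Decidability}

The problem \pn{3-Sat} is the restriction of \pn{CNFSat} to clauses of size at most three.

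\begin{thm}\label{thm:sat}
\pn{CNFSat} is decidable on formulas whose clauses are finite. In particular, \pn{3-Sat} is decidable.
\end{thm}
\begin{proof}
Given $\varphi$ over variables $X$, replace each variable $x$ by $\hat x$ to get a finite formula $\hat\varphi$. If $g$ satisfies $\hat\varphi$, then $x\mapsto g(\hat x)$ satisfies $\varphi$. Conversely, let $f$ satisfy $\varphi$ and take $g$ from Lemma~\ref{lem:ramsey}. Apply the lemma to the variables of a clause $\gamma$. As $\pi\gamma$ is a clause of $\varphi$, it is true under $f$, so the clause of $\hat\varphi$ obtained from $\gamma$ is true under $g$.

It remains to compute $\hat\varphi$. Orbit representatives give a bound $\ell$ on the size of clauses. The variables of a clause involve at most $\ell d$ atoms outside $S$, and moving these increasingly into $\{1,\ldots,\ell d\}$ does not change the resulting clause of $\hat\varphi$. So it is enough to go through the finitely many clauses supported by $S\cup\{1,\ldots,\ell d\}$.
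\end{proof}

\begin{prob}[\pn{Colorability}, \pn{CliqueCover}]
\begin{description}
\item[Input] A definable undirected graph $G$
\item[Question] Can its vertices be split into finitely many independent sets (respectively, cliques)?
\end{description}
\end{prob}

\begin{thm}\label{thm:color}
\pn{Colorability} and \pn{CliqueCover} are decidable, with or without a given bound on the number of parts.
\end{thm}
\begin{proof}
Replace each vertex $v$ by $\hat v$ to get a finite graph $\hat G$, in which loops are allowed. It is computed like $\hat\varphi$, with edges in place of clauses. A proper coloring of $\hat G$ pulls back to $G$, and Lemma~\ref{lem:ramsey} turns a proper $k$-coloring of $G$ into one of $\hat G$. So $G$ is $k$-colorable exactly when $\hat G$ is, and finitely colorable exactly when $\hat G$ has no loop. For \pn{CliqueCover}, pass to the complement of $G$.
\end{proof}

\section{Other decidable cases}\label{sec:other}

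The problems in this section need only the supply of fresh atoms: given finite sets $P,D,D'$ of atoms, some $P$-automorphism moves all of $D\setminus P$ outside $D'$.

\begin{prob}[\pn{VertexCover}, \pn{FeedbackVertexSet}, \pn{FeedbackArcSet}]
\begin{description}
\item[Input] A definable graph $G=(V,E)$, directed or undirected
\item[Question] Respectively: do finitely many vertices meet all edges, do finitely many vertices meet all cycles, do finitely many edges meet all cycles?
\end{description}
\end{prob}

\begin{thm}\label{thm:transversal}
These three problems are decidable.
\end{thm}
\begin{proof}
Each asks for a finite subset of $X$, where $X=V$ or $X=E$, that meets all members of a family $\mathcal Z$ of finite subsets of $X$. This family is closed under $S$-automorphisms. We claim that if any finite $F$ is a solution, then $X_S$ is one. Given $Z\in\mathcal Z$, take an $S$-automorphism $\pi$ that moves $\bigcup_{z\in Z}\supp(z)\setminus S$ outside $\bigcup_{x\in F}\supp(x)$. As $\pi Z\in\mathcal Z$, some $z\in Z$ has $\pi z\in F$. By the choice of $\pi$, this forces $\supp(z)\subseteq S$, so $z\in X_S$.

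We therefore delete $X_S$ and test whether the remaining graph is edgeless or acyclic. A directed graph is acyclic when the transitive closure of its edge relation is irreflexive, which we can check. For an undirected graph, apply this test to the graph of its oriented edges, with $(u,v)\to(v,w)$ whenever $w\neq u$. The latter has a directed cycle exactly when the original graph has a cycle.
\end{proof}

If a bound $k$ on the size of a solution is given, it is enough to test representatives of the $S$-orbits of $X^j$ for $j\leq k$.

For a finite $P\subseteq\atoms$, say that $x$ and $y$ are \emph{apart over $P$} if $\supp(x)\cap\supp(y)\subseteq P$. By repeatedly taking fresh atoms, we find in any $P$-orbit an infinite sequence whose terms are pairwise apart over $P$. We also need the following standard fact, a form of which appears in~\cite[Sec.~5]{HK26}.

\begin{lem}\label{lem:apart}
Let $x\sim_P x'$ and $y\sim_P y'$. If $x,y$ are apart over $P$ and so are $x',y'$, then $(x,y)\sim_P(x',y')$.
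\end{lem}
\begin{proof}
Take $P$-automorphisms with $\rho x=x'$ and $\sigma y=y'$. The identity on $P$, the restriction of $\rho$ to $\supp(x)\setminus P$ and the restriction of $\sigma$ to $\supp(y)\setminus P$ have disjoint domains and disjoint ranges. Any permutation that extends all three is as required.
\end{proof}

\begin{prob}[\pn{Clique}, \pn{SetPacking}]
\begin{description}
\item[Input] A definable undirected graph (respectively, a definable family of sets)
\item[Question] Are there infinitely many pairwise adjacent vertices (respectively, pairwise disjoint members)?
\end{description}
\end{prob}

\begin{thm}\label{thm:clique}
\pn{Clique} and \pn{SetPacking} are decidable.
\end{thm}
\begin{proof}
\pn{SetPacking} is \pn{Clique} for the disjointness graph. We claim that a graph has an infinite clique exactly when some edge $\{u,v\}$ satisfies
\[
	u\sim_P v,\qquad\text{where } P=S\cup(\supp(u)\cap\supp(v)).
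\]
This can be tested on representatives of the $S$-orbits of edges.

Given such an edge, take $u_1,u_2,\ldots$ in the $P$-orbit of $u$, pairwise apart over $P$. By Lemma~\ref{lem:apart}, $(u_i,u_j)\sim_P(u,v)$ for $i\neq j$, so the $u_i$ form an infinite clique.

Conversely, fix an infinite clique. We use the usual sunflower argument. Supports of vertices have bounded size, so there is a maximal set $D$ contained in the supports of infinitely many of its members. Infinitely many of those members lie in one $(S\cup D)$-orbit; let $u$ be one of them. By maximality, each atom of $\supp(u)\setminus D$ lies in the supports of only finitely many of them. So another one, $v$, has $\supp(u)\cap\supp(v)=D$, and $\{u,v\}$ is the required edge.
\end{proof}

\begin{prob}[\pn{SetCovering}]
\begin{description}
\item[Input] A definable family $\mathcal S$ of subsets of a definable set $X$
\item[Question] Is $X$ the union of finitely many members of $\mathcal S$?
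\end{description}
\end{prob}

\begin{thm}\label{thm:covering}
There is an algorithm for \pn{SetCovering}.
\end{thm}
\begin{proof}
Throughout, apartness is over $S$. We claim that a finite cover exists exactly when each $x\in X$ belongs to some $Y\in\mathcal S$ apart from $x$. To test this, let $x$ range over representatives of the $S$-orbits of $X$, and $Y$ over representatives of the $(S\cup\supp(x))$-orbits of $\mathcal S$.

Given a finite cover and $x\in X$, take an $S$-automorphism $\pi$ such that $\pi x$ is apart from all members of the cover. One of them, $Y$, contains $\pi x$. Then $\pi^{-1}Y$ contains $x$ and is apart from it.

Conversely, let $x\in Y$ be apart and put $d=|\supp(x)\setminus S|$. Take $Y_0,\ldots,Y_d$ pairwise apart in the $S$-orbit of $Y$. Any $x'\sim_S x$ has only $d$ atoms outside $S$ in its support, so it is apart from some $Y_i$. Lemma~\ref{lem:apart} then gives $x'\in Y_i$. Thus each of the finitely many $S$-orbits of $X$ has a finite cover.
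\end{proof}

\section{Weighted problems}\label{sec:weighted}

In the last two problems of~\cite{HK26}, weights are replaced by a set $F$ of edges that have positive weight. The short arguments below follow~\cite[Sec.~6]{HK26}.

\begin{prob}[\pn{SteinerTree}]
\begin{description}
\item[Input] A definable undirected graph $(V,E)$, with definable $W\subseteq V$ and $F\subseteq E$
\item[Question] Is $W$ contained in a subtree that has only finitely many edges in $F$?
\end{description}
\end{prob}

\begin{prob}[\pn{MaxCut}]
\begin{description}
\item[Input] A definable undirected graph $(V,E)$, with definable $F\subseteq E$
\item[Question] Is some cut crossed by infinitely many edges of $F$?
\end{description}
\end{prob}

\begin{thm}\label{thm:weighted}
\pn{SteinerTree} and \pn{MaxCut} are decidable.
\end{thm}
\begin{proof}
The tree exists exactly when $W$ lies in one component of $(V,E)$ and meets finitely many components of $(V,E\setminus F)$. This is necessary, since deleting finitely many edges from a tree leaves finitely many pieces. It is sufficient, since we can join those components by finitely many paths and take a spanning tree of the result. To decide it, compute both connectivity relations as transitive closures, and test whether the quotient of $W$ by the second one is finite.

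The cut exists exactly when $F$ is infinite, which we can test. Indeed, an infinite $F$ contains infinitely many edges that either share a vertex or are pairwise disjoint. Take as one side of the cut the shared vertex, or one end of each of the disjoint edges.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

The undecidable part of the classification rests on the four rules in the proof of Theorem~\ref{thm:matching}. Exact cover, hitting set, satisfiability and 0-1 programming are other ways of writing that instance, and Hamiltonicity is one fixed gadget away from it. The decidable part rests on Ramsey's theorem and on fresh atoms.

Our reduction makes essential use of triples. It says nothing about exact cover by two-element sets, that is, about perfect matchings in definable graphs.

\end{document}
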